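\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=31mm,right=31mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\begin{document}

\title{Reed--Solomon codes: The exact threshold for parent identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed--Solomon codes are a standard tool for tracing traitors. Such a code of length $n$ and dimension $k$ is a $w$-traceability code when $n>w^2(k-1)$. Silverberg, Staddon and Walker asked whether this inequality is already necessary for the weaker $w$-identifiable parent property ($w$-IPP). We show that the answer is negative for every $w\ge2$, and we find the correct threshold for every $k\ge4$.

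First, over a sufficiently large field, the shortest $w$-IPP Reed--Solomon code of dimension $k\ge4$ has length exactly $(\lf w^2/4\rf+w)(k-1)+w+1$ if $w\ne3$, and $5k$ if $w=3$. From this length on almost every set of evaluation points works, and below it none does.

Second, for almost all evaluation points the code is $(w,w)$-separating precisely when $n\ge(2w-1)k$. Hence for $w\ge4$, separation, parent identification and traceability are three different properties of Reed--Solomon codes.

The variant of the question in which the evaluation points are required to fill the field remains open.
\end{abstract}

\section{Introduction}

Traceability codes were introduced by Chor, Fiat and Naor \cite{CFN}, and codes with the identifiable parent property by Hollmann, van Lint, Linnartz and Tolhuizen \cite{HLLT} and, for more than two parents, by Staddon, Stinson and Wei \cite{SSWei}. Both allow a distributor to name a member of a coalition which has combined its codewords into a new word.

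We first recall the notions involved. A word $y$ is a \emph{descendant} of a set $X$ of codewords, and $X$ is a \emph{parent set} of $y$, if in each coordinate $y$ agrees with some member of $X$.

\begin{definition}
A code is a $w$-IPP code if, whenever a word has a parent set of size at most $w$, all its parent sets of size at most $w$ have a common member.
\end{definition}

\begin{definition}
Let $A\subseteq\F_q$ with $|A|=n\ge k$. The Reed--Solomon code $RS(A,k)$ consists of the words $(f(x))_{x\in A}$, where $f$ runs over the polynomials over $\F_q$ of degree less than $k$. It has length $n$, dimension $k$ and minimum distance $n-k+1$.
\end{definition}

Throughout, $w\ge2$ and
$$v=\lf(w+2)^2/4\rf,\qquad\text{so that}\qquad v-1=\lf w^2/4\rf+w.$$
With $w,k,n$ fixed, we say that \emph{almost every} Reed--Solomon code has a property if $RS(A,k)$ has it for all but an $O(1/q)$ fraction of the $n$-subsets $A$ of $\F_q$.

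Three other classes of codes will appear.

\begin{itemize}
\item A code is a \emph{$w$-traceability code} ($w$-TA code) if for every set $X$ of at most $w$ codewords and every descendant $y$ of $X$, all codewords nearest to $y$ lie in $X$. Every $w$-TA code is $w$-IPP.
\item A code is \emph{$(w,w)$-separating} if two disjoint sets of at most $w$ codewords never have a common descendant. Every $w$-IPP code is $(w,w)$-separating.
\item A code is \emph{$u$-perfect hashing} if any $u$ codewords take $u$ different values in some coordinate. Barg, Cohen, Encheva, Kabatiansky and Z\'emor \cite{BCEKZ} showed that a $v$-perfect hashing code with at least $v$ codewords is $w$-IPP.
\end{itemize}

The usual way to certify a tracing property is through the minimum distance.

\begin{theorem}{\rm(\cite{CFN,SSWei})}\label{distance}
A code of length $n$ and minimum distance $d>n-n/w^2$ is a $w$-TA code.
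\end{theorem}

For Reed--Solomon codes this condition reads $n>w^2(k-1)$, and Jin and Blaum \cite{JB} proved that it is also necessary for traceability. Silverberg, Staddon and Walker \cite{SSW} exhibited Reed--Solomon codes which violate the condition and are not even $w$-IPP. This led them to the following question.

\begin{question}{\rm(\cite{SSW})}\label{question}
Does every $w$-IPP Reed--Solomon code of length $n$ and minimum distance $d$ satisfy $d>n-n/w^2$?
\end{question}

A positive answer would mean that parent identification and traceability coincide for Reed--Solomon codes. Later work \cite{FCSD,FU,MFS,SK} has concentrated on codes whose evaluation set is $\F_q^*$ or $\F_q$, and has given positive answers for many such codes. We treat the question with an arbitrary evaluation set. Our fields are large compared with the length, so we do not decide the restricted version in which $n\ge q-1$.

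\subsection{Codes with the identifiable parent property}

The upper bounds of Alon and Stav \cite{AS} and Blackburn \cite{Bl} imply that, for large $q$, any $q$-ary $w$-IPP code with $q^k$ codewords has length at least $(v-1)(k-1)+1$. In the other direction, Blackburn and Wild \cite{BW} constructed linear $v$-perfect hashing codes of dimension $k$ and length $(v-1)k$, and showed that this length is optimal for linear perfect hashing. By the work of Guo, Li, Shangguan, Tamo and Wootters \cite{GLSTW}, or of Brakensiek, Gopi and Makam \cite{BGM}, these codes can be taken to be Reed--Solomon codes.

For $w\ge4$ the truth for Reed--Solomon codes lies strictly between these two bounds. Put
$$N(w,k)=\begin{cases}(v-1)(k-1)+w+1&\text{if }w\ne3,\\ 5k&\text{if }w=3.\end{cases}$$

\begin{theorem}\label{existence}
Let $w\ge2$, $k\ge4$ and $n\ge N(w,k)$. Then almost every Reed--Solomon code of length $n$ and dimension $k$ is $w$-IPP.
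\end{theorem}

No special choice of the evaluation points does better.

\begin{theorem}\label{nonexistence}
Let $w\ge2$, $k\ge4$ and $q\ge N(w,k)-1$. Then no Reed--Solomon code over $\F_q$ of dimension $k$ and length $n<N(w,k)$ is $w$-IPP.
\end{theorem}

Thus over every sufficiently large field, $N(w,k)$ is the least length of a $w$-IPP Reed--Solomon code of dimension $k$.

\subsection{Traceability codes}

Comparing $N(w,k)$ with the threshold of Theorem \ref{distance} answers Question \ref{question}.

\begin{corollary}\label{answer}
Let $w\ge2$ and $k\ge4$. The range $N(w,k)\le n\le w^2(k-1)$ is nonempty. For sufficiently large $q$, a Reed--Solomon code over $\F_q$ of length $n$ and dimension $k$ which is $w$-IPP but not $w$-TA exists if and only if $n$ lies in this range. In particular, the answer to Question \ref{question} is negative for every $w\ge2$.
\end{corollary}

For example, almost every Reed--Solomon code of length $12$ and dimension $4$ is $2$-IPP, although $d=9=12-12/4$. We point out that the mere existence of counterexamples can also be obtained by combining \cite{BCEKZ} with \cite{BGM} or \cite{GLSTW} (see Remark \ref{small}), although we have not seen this noted. Perfect hashing cannot give the exact range when $w\ge4$, because then $N(w,k)<(v-1)k$.

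\subsection{Separating codes}

A stronger form of Question \ref{question} asks whether separation alone forces traceability; see \cite{FU,MFS,SK}. Here the threshold is only linear in $w$.

\begin{theorem}\label{separation}
Let $w\ge2$ and $n\ge k\ge4$. If $n\ge(2w-1)k$, then almost every Reed--Solomon code of length $n$ and dimension $k$ is $(w,w)$-separating. If $n<(2w-1)k$, then almost every such code fails to be $(w,w)$-separating.
\end{theorem}

\subsection{Organization}

Section 2 collects notation and tools. Theorem \ref{existence} is proved in Section 3. Theorem \ref{nonexistence} is proved for $w=2,3$ in Section 4 and for $w\ge4$ in Section 5. Section 6 contains the proofs of Corollary \ref{answer} and Theorem \ref{separation}, and Section 7 lists some open problems.

\section{Preliminaries}

\subsection{Reed--Solomon codes and parent sets}

We identify a codeword of $RS(A,k)$ with its polynomial, and a coordinate with a point of $A$. Two distinct codewords agree in at most $k-1$ points. For a set $S\subseteq A$ of size $k-1$ we write
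$$\varphi_S(x)=\prod_{\rho\in S}(x-\rho).$$
This is a codeword whose set of roots is exactly $S$.

A \emph{forbidden configuration} is a family $X_1,\ldots,X_a$ of sets of at most $w$ codewords which have a common descendant and satisfy $X_1\cap\cdots\cap X_a=\emptyset$. A code is $w$-IPP if and only if it has no forbidden configuration. We say that a point $x$ is \emph{covered} by the family if some set of codewords which agree at $x$ meets every $X_i$. The sets $X_i$ have a common descendant if and only if every point of $A$ is covered.

A forbidden configuration of $RS(A,k)$ is also one of $RS(A',k)$ for each $A'\subseteq A$ with $|A'|\ge k$, since distinct polynomials remain distinct codewords. If $q\ge N(w,k)-1$, any smaller evaluation set extends to one of size $N(w,k)-1$. So it is enough to prove Theorem \ref{nonexistence} for $n=N(w,k)-1$.

\subsection{Sparse agreement hypergraphs}

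A set $U$ of codewords and a word $y$ define a hypergraph on $U$, with one edge
$$E_x=\{f\in U: f(x)=y(x)\}$$
for each $x\in A$.

\begin{definition}
The code $RS(A,k)$ is \emph{sparse} if for every word $y$ and every set $U$ of codewords with $2\le|U|\le v$,
\begin{equation}\label{sparse}
\sum_{x\in A}\max\{|E_x|-1,0\}\le k(|U|-1)-1.
\end{equation}
\end{definition}

In particular, in a sparse code there are at most $k(|U|-1)-1$ points at which two members of $U$ agree.

We need the theorem of Brakensiek, Gopi and Makam that random Reed--Solomon codes over large fields attain the generalized Singleton bound of Shangguan and Tamo \cite{ST} in its average-radius form.

\begin{lemma}{\rm(\cite{BGM})}\label{bgm}
Fix $1\le k<n$ and $L\ge1$. In almost every Reed--Solomon code of length $n$ and dimension $k$, the Hamming distances from any word $y$ to any $L+1$ distinct codewords $f_0,\ldots,f_L$ satisfy $\sum_{i=0}^Ld(y,f_i)>L(n-k)$.
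\end{lemma}

\begin{lemma}\label{almostall}
For fixed $w$ and $k<n$, almost every Reed--Solomon code of length $n$ and dimension $k$ is sparse.
\end{lemma}

\begin{proof}
Take a code satisfying Lemma \ref{bgm} for all $L\le v-1$, and let $|U|=L+1$. Wherever $E_x$ is empty, change $y(x)$ to the value of a member of $U$. This does not decrease the left side of (\ref{sparse}), which now equals $(L+1)n-\sum_{f\in U}d(y,f)-n<Lk$.
\end{proof}

\subsection{Some lemmas}

We will use (\ref{sparse}) in a weighted form. For a function $\theta$ on $U$ and $E\subseteq U$, write $\theta(E)=\sum_{f\in E}\theta(f)$.

\begin{lemma}\label{weighted}
Let $U$ be a set of at most $v$ codewords of a sparse code, and let $y$ be a descendant of $U$. Suppose that $\theta:U\to[0,1]$ takes the value $1$ at least twice. Then
$$\sum_{x\in A}\Big(\theta(E_x)-\max_{f\in E_x}\theta(f)\Big)\le k(\theta(U)-1)-1.$$
\end{lemma}

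\begin{proof}
For $0<t\le1$ the set $U_t=\{f\in U:\theta(f)\ge t\}$ has at least two members. Apply (\ref{sparse}) to $U_t$ and integrate over $t$. The integral of $|U_t|$ is $\theta(U)$, and the integral of $\max\{|E_x\cap U_t|-1,0\}$ is $\theta(E_x)-\max_{f\in E_x}\theta(f)$.
\end{proof}

The next two lemmas let us avoid degeneracies without any assumption on the evaluation points.

\begin{lemma}\label{lastroot}
Let $x\ne x'$ be points outside a set $T$ of $k-2$ points. As $\rho$ runs over the points outside $T\cup\{x,x'\}$, the ratios $\varphi_{T\cup\{\rho\}}(x)/\varphi_{T\cup\{\rho\}}(x')$ are nonzero and pairwise distinct.
\end{lemma}

\begin{proof}
The ratio is a nonzero constant times $(x-\rho)/(x'-\rho)$, which is injective in $\rho$.
\end{proof}

Call two triples \emph{adjacent} if they share exactly two points. The following fact about the Johnson graph $J(6,3)$ is well known.

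\begin{lemma}\label{triples}
The twenty triples of a six-element set cannot be covered by five classes, none of which contains two adjacent triples.
\end{lemma}

\begin{proof}
In such a class each point lies in at most two triples, so the class has at most four triples. If five classes cover all triples, then they form a partition, and each point lies in exactly two triples of each class. The three pairs missed by a class then form a perfect matching. Adding a seventh point to each of these pairs completes the class to a Fano plane.

Every pair lies in four triples, which belong to four different classes, so it is missed by exactly one class. We therefore obtain five Fano planes on the same seven points, no two sharing a line. But by a theorem of Cayley \cite{Ca}, there are at most two such planes.
\end{proof}

\section{A weighted bound for forbidden configurations}

In this section we show that a forbidden configuration in a sparse code covers fewer than $N(w,k)$ points. A codeword lying in only one of the parent sets has few partners with which it can cover a point. We exploit this by giving it a small weight in Lemma \ref{weighted}. The description of minimal configurations in the first paragraph of the proof comes from \cite{BCEKZ}.

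\begin{lemma}\label{main}
Let $k\ge2$, and suppose that a sparse code $RS(A,k)$ of length $n$ is not $w$-IPP. Then there are integers $2\le a\le w+1$ and $s\ge0$ such that, with $h=w-a+1$,
\begin{equation}\label{mainbound}
n+1\le k(a-1)+(k-1)ah+h\min\Big\{a,\frac{a+s}{a-1}\Big\}-(k-2)s.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_a$ be a forbidden configuration with $a$ minimal, and let $y$ be a common descendant. Parent sets are nonempty, so $a\ge2$. By minimality, for each $i$ some codeword $b_i$ lies in every $X_j$ except $X_i$. These codewords are distinct; put $B=\{b_1,\ldots,b_a\}$. Each $X_i$ has $a-1$ members in $B$ and at most $h$ outside $B$. Hence $h\ge0$, and $U=X_1\cup\cdots\cup X_a$ satisfies
$$|U|\le a+ah=a(w+2-a)\le v.$$

For $p\in U\setminus B$, let $\mu(p)$ be the number of sets $X_i$ containing $p$, so that $1\le\mu(p)\le a-1$. Define
$$P_i=\{p\in X_i\setminus B:\mu(p)=1\},\qquad M=\{p\in U\setminus B:\mu(p)\ge2\},\qquad s=\sum_{p\in M}(\mu(p)-1).$$
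Then
\begin{equation}\label{slots}
|P_i|\le h,\qquad |M|\le s,\qquad \sum_{i=1}^a|P_i|+|M|+s\le ah.
\end{equation}
Let $\theta_i$ be the largest of the numbers $1/(a-1)$ and $1/(a-\mu(p))$, $p\in M\setminus X_i$. Clearly $\theta_i\le1$. Since each $p\in M$ is missed by exactly $a-\mu(p)$ of the sets $X_i$, we also have
\begin{equation}\label{thetas}
\sum_{i=1}^a\theta_i\le\frac a{a-1}+\sum_{p\in M}(a-\mu(p))\Big(\frac1{a-\mu(p)}-\frac1{a-1}\Big)=\frac{a+s}{a-1}.
\end{equation}

Define $\theta$ to be $1$ on $B\cup M$ and $\theta_i$ on $P_i$. For $x\in A$ put $g(x)=\theta(E_x)-\max_{f\in E_x}\theta(f)$. The edge $E_x$ meets every $X_i$, and there are four possibilities.

\begin{itemize}
\item[(a)] $E_x$ has at least two members in $B\cup M$. Then $g(x)\ge1$.
\item[(b)] $E_x$ has no member in $B\cup M$. Then it meets all $a$ sets $P_i$. Every weight is at least $1/(a-1)$, so $g(x)\ge1$.
\item[(c)] The only member of $E_x$ in $B\cup M$ is some $p\in M$. Then $E_x$ meets $P_i$ for each of the $a-\mu(p)$ indices $i$ with $p\notin X_i$. For these $\theta_i\ge1/(a-\mu(p))$, so $g(x)\ge1$.
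\item[(d)] The only member of $E_x$ in $B\cup M$ is some $b_i$. Then $E_x$ contains some $p\in P_i$, and $g(x)\ge\theta_i$.
\end{itemize}

A given $p\in P_i$ agrees with $b_i$ in at most $k-1$ points, so it occurs in case (d) at most $k-1$ times. By Lemma \ref{weighted},
\begin{align*}
n&\le\sum_{x\in A}g(x)+(k-1)\sum_{i=1}^a|P_i|(1-\theta_i)\\
&\le k(a-1)-1+k|M|+(k-1)\sum_{i=1}^a|P_i|+\sum_{i=1}^a|P_i|\theta_i.
\end{align*}
From (\ref{slots}) we get
$$k|M|+(k-1)\sum_{i=1}^a|P_i|\le(k-1)ah+|M|-(k-1)s\le(k-1)ah-(k-2)s.$$
Finally $\sum_i|P_i|\theta_i\le h\min\{a,(a+s)/(a-1)\}$, by (\ref{slots}), (\ref{thetas}) and $\theta_i\le1$. This gives (\ref{mainbound}).
\end{proof}

It remains to maximize the right side of (\ref{mainbound}).

\begin{proof}[\textbf{Proof of Theorem \ref{existence}}]
By Lemma \ref{almostall}, it suffices to prove that a sparse code which is not $w$-IPP has $n+1\le N(w,k)$. Take $a,h,s$ from Lemma \ref{main}, and put $u=a(h+1)=a(w+2-a)\le v$ and $c=\lf w/2\rf$. Note that $v=(c+1)(w+1-c)$ and
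$$N(w,k)=(k-1)(v-1)+w-1+\lf w/c\rf,$$
because $\lf w/c\rf$ equals $3$ for $w=3$ and $2$ otherwise.

As a function of $s$, the right side of (\ref{mainbound}) is linear with slope $h/(a-1)-(k-2)$ on the interval $[0,a(a-2)]$, and decreasing afterwards.

\medskip
\noindent\emph{Case 1: $a=2$ or $h\le(k-2)(a-1)$.} The maximum is attained at $s=0$. Using $a-1+h=w$ and the integrality of $n$, we obtain
$$n+1\le(k-1)(u-1)+w-1+\lf w/(a-1)\rf.$$
If $a-1\ge c$, this is at most $N(w,k)$. Otherwise $a-1=c-j\ge1$ with $j\ge1$. Then $v-u=j(w-2c)+j^2\ge j^2$, and
$$\frac w{a-1}\le\frac{2c+1}{c-j}=2+\frac{2j+1}{c-j}\le2+3j^2\le\lf w/c\rf+(k-1)(v-u).$$
So again $n+1\le N(w,k)$.

\medskip
\noindent\emph{Case 2: $a\ge3$ and $h>(k-2)(a-1)$.} Here $h\ge5$, so $w\ge7$. The maximum is attained at $s=a(a-2)$, which gives $n+1\le k(u-1)-(k-2)a(a-2)$. We must show that
$$D(k)=(k-1)(v-1)+w+1-k(u-1)+(k-2)a(a-2)$$
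is nonnegative. The coefficient of $k$ is $v-u+a(a-2)\ge0$, so $D(k)\ge D(4)$. With $W=w+2\ge9$ we have $u=a(W-a)$ and $v\ge(W^2-1)/4$. Therefore
\begin{align*}
D(4)&=3v+W+6a^2-4a(W+1)\\
&\ge\frac{3(W^2-1)}4+W-\frac{2(W+1)^2}3=\frac{W^2-4W-17}{12}>0.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{small}
In a forbidden configuration every edge $E_x$ has at least two members. So (\ref{sparse}) and $|U|\le v$ show, without any weights, that a sparse code of dimension $k\ge2$ and length at least $(v-1)k$ is $w$-IPP. This is the perfect hashing bound. It yields counterexamples to Question \ref{question} whenever $(v-1)k\le w^2(k-1)$, which includes $k=3$, $w\ge3$ and $k=2$, $w\ge4$.
\end{remark}

\section{Forbidden configurations for two and three parents}

We now turn to Theorem \ref{nonexistence}. Counting dimensions produces polynomials with prescribed agreements, but for special evaluation sets some of them may coincide. The task is to distribute the points so that this does not happen. For $w=2,3$ the configuration consists of two disjoint parent sets.

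\begin{lemma}\label{quadrilateral}
Let $k\ge4$. For any $3k-1$ points of $\F_q$ there are four distinct polynomials $f_1,f_2,g_1,g_2$ of degree less than $k$ such that at each of these points some $f_i$ agrees with some $g_j$.
\end{lemma}

\begin{proof}
Divide the points into two single points $x_0,x_1$, a set $S_1$ of size $k-1$, two sets $T_2,T_3$ of size $k-4$, and a set $Z$ of size six. For a triple $T\subseteq Z$, put
$$S_2=T_2\cup T,\qquad S_3=T_3\cup(Z\setminus T),\qquad \lambda_i=\varphi_{S_i}(x_0)/\varphi_{S_i}(x_1)\quad(i=1,2,3).$$
We claim that for some $T$ the numbers $\lambda_1,\lambda_2,\lambda_3$ are distinct and the polynomials $\varphi_{S_1},\varphi_{S_2},\varphi_{S_3}$ are linearly independent.

Neither $\lambda_1$ nor $\pi=\lambda_2\lambda_3$ depends on $T$. If two of the $\lambda_i$ coincide, then $\lambda_2$ equals $\lambda_1$, $\pi/\lambda_1$ or a square root of $\pi$. By Lemma \ref{lastroot}, adjacent triples give different values of $\lambda_2$. So the triples violating the first requirement fall into four classes without adjacent triples.

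If the three polynomials are dependent, then $\varphi_{S_1}$ is a combination of the other two, and so $\varphi_{S_2}/\varphi_{S_3}$ is constant on $S_1$. Replacing $\rho\in T$ by $\rho'\in Z\setminus T$ multiplies this quotient by $\big((x-\rho')/(x-\rho)\big)^2$. This factor takes each value at most twice, so it is not constant on the $k-1\ge3$ points of $S_1$. Hence the triples violating the second requirement form a fifth class without adjacent triples. The claim follows from Lemma \ref{triples}.

Fix such a $T$, and take $(t_1,t_2,t_3)\ne0$ such that $\sum_it_i\varphi_{S_i}$ vanishes at $x_0$ and $x_1$. Since the $\lambda_i$ are distinct, any two of the vectors $(\varphi_{S_i}(x_0),\varphi_{S_i}(x_1))$ are independent, so no $t_i$ is zero. Put
$$f_1=0,\qquad g_1=t_1\varphi_{S_1},\qquad f_2=g_1+t_2\varphi_{S_2},\qquad g_2=f_2+t_3\varphi_{S_3}.$$
These are distinct by linear independence. We have $f_1=g_1$ on $S_1$, $g_1=f_2$ on $S_2$, $f_2=g_2$ on $S_3$, and $g_2=f_1$ at $x_0$ and $x_1$.
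\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nonexistence} for $w=2,3$}]
For $w=2$ we may take $n=N(2,k)-1=3k-1$. Then the sets $\{f_1,f_2\}$ and $\{g_1,g_2\}$ of Lemma \ref{quadrilateral} form a forbidden configuration.

For $w=3$ we may take $n=5k-1$. Apply Lemma \ref{quadrilateral} to $3k-1$ of the points. Each of $g_1-g_2$ and $f_1-f_2$ is nonzero at $k+1$ or more of the other $2k$ points. We can therefore split these points into two $k$-sets $Y$ and $Y'$, so that $g_1$ and $g_2$ differ at two points $z_1,z_2\in Y$, and $f_1$ and $f_2$ differ at two points $z_1',z_2'\in Y'$.

Let $f_3$ be the codeword which agrees with $g_2$ at $z_1$ and with $g_1$ on the rest of $Y$. It differs from $g_1$ at $z_1$ and from $g_2$ at $z_2$. Likewise, for $i=1,2$, the codeword which agrees with $f_2$ at $z_i'$ and with $f_1$ on the rest of $Y'$ is different from $f_1$ and $f_2$. The two codewords so obtained differ at $z_1'$, so one of them, say $g_3$, is not $f_3$. Now $\{f_1,f_2,f_3\}$ and $\{g_1,g_2,g_3\}$ are disjoint and cover every point.
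\end{proof}

\section{Forbidden configurations for four or more parents}

For $w\ge4$ we use about $w/2$ parent sets, which overlap as in the extremal configurations of \cite{AS,BCEKZ,Bl}. Agreements along a tree on the $v$ codewords cover $(v-1)(k-1)$ points and leave one free scalar for each edge of the tree. We use these scalars to cover $w$ more points.

\begin{proof}[\textbf{Proof of Theorem \ref{nonexistence} for $w\ge4$}]
Put $m=k-1\ge3$, $a=\lf w/2\rf+1\ge3$ and $h=w-a+1$. Then $h\in\{a-1,a\}$ and $v=a(h+1)$. We may assume that
$$n=N(w,k)-1=\big((a-1)m+a-2\big)+(h+1)+ahm.$$
Accordingly, divide $A$ into $m$-sets $S_2,\ldots,S_a$, points $z_3,\ldots,z_a$, points $x_0,x_1,\ldots,x_h$, and a set $R$ of size $ahm$. Define
$$b_1=0,\qquad b_2=\varphi_{S_2},\qquad b_i=\frac{b_2(z_i)}{\varphi_{S_i}(z_i)}\,\varphi_{S_i}\quad(3\le i\le a).$$
The codewords $b_2,\ldots,b_a$ are nonzero and have different sets of roots. So $B=\{b_1,\ldots,b_a\}$ has $a$ members.

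We will partition $R$ into $m$-sets $S_{ij}$, where $1\le i\le a$ and $1\le j\le h$, and choose $\tau_0,\tau_1,\ldots,\tau_h\in\F_q$. These determine the codewords
$$p_{ij}=b_i+\frac{\tau_j-b_i(x_j)}{\varphi_{S_{ij}}(x_j)}\,\varphi_{S_{ij}}.$$
Thus $p_{ij}$ agrees with $b_i$ on $S_{ij}$, and $p_{ij}(x_j)=\tau_j$. We require the following.

\begin{itemize}
\item[(i)] $\tau_j\ne b_i(x_j)$ for all $1\le i\le a$ and $0\le j\le h$.
\item[(ii)] $p_{11}(x_0)=\tau_0$, and $p_{i,i-1}(x_0)=\tau_0$ for $2\le i\le a$.
\item[(iii)] $p_{1j}\ne p_{2j'}$ for all $j,j'$.
\end{itemize}

Suppose this has been done, and put
$$X_i=(B\setminus\{b_i\})\cup\{p_{i1},\ldots,p_{ih}\},\qquad1\le i\le a.$$
Then $|X_i|\le w$. By (i) we have $p_{ij}\ne b_i$, so $b_i\notin X_i$. By (iii), no codeword outside $B$ lies in both $X_1$ and $X_2$. Hence $X_1\cap\cdots\cap X_a=\emptyset$. Moreover, every point is covered, since in each row of the following table the listed codewords agree at the listed points and meet all of $X_1,\ldots,X_a$.

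\begin{center}
\begin{tabular}{c|c}
points&codewords\\ \hline
$S_i$ \ $(2\le i\le a)$&$b_1,\ b_i$\\
$z_i$ \ $(3\le i\le a)$&$b_2,\ b_i$\\
$S_{ij}$&$b_i,\ p_{ij}$\\
$x_j$ \ $(1\le j\le h)$&$p_{1j},\ldots,p_{aj}$\\
$x_0$&$p_{11},\ p_{21},\ p_{32},\ldots,p_{a,a-1}$
\end{tabular}
\end{center}

So $X_1,\ldots,X_a$ is a forbidden configuration, and it remains to make the choices. In Steps 1 and 2, each set is chosen by fixing $m-1$ unused points of $R$ arbitrarily and then selecting its last point among the other unused points of $R$.

\medskip
\noindent\emph{Step 1: the sets $S_{11}$, $S_{21}$ and the values $\tau_0$, $\tau_1$.} For $i=1,2$, let $\ell_i$ be the line in $\F_q^2$ through $Q_i=(b_i(x_1),b_i(x_0))$ with slope $\varphi_{S_{i1}}(x_0)/\varphi_{S_{i1}}(x_1)$. The equation $p_{i1}(x_0)=\tau_0$ says exactly that $(\tau_1,\tau_0)\in\ell_i$. Since $b_2(x_1)\ne0$, we have $Q_1\ne Q_2$. By Lemma \ref{lastroot}, we can choose $S_{11}$ so that $Q_2\notin\ell_1$.

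Different choices of the last point of $S_{21}$ give different lines $\ell_2$ through $Q_2$. At most one of them is parallel to $\ell_1$. The line $\ell_1$ is neither horizontal nor vertical, so at most $2a$ of its points $(\tau_1,\tau_0)$ violate (i), and each of these lies on at most one choice of $\ell_2$.

Also, at most one choice puts $\varphi_{S_{21}}$ in the span of $b_2$ and $\varphi_{S_{11}}$. Indeed, two such choices would give a basis of this span. Then $b_2$ would vanish at the $m-1$ fixed points of $S_{21}$, which lie outside $S_2$.

Altogether at most $2a+2$ choices are excluded, while the number available is
$$(ah-2)m+1\ge3\big(a(a-1)-2\big)+1>2a+2.$$
Take one which is not excluded, and let $(\tau_1,\tau_0)$ be the point where $\ell_1$ and $\ell_2$ meet. Then (i) holds for $j=0,1$, and (ii) holds for $p_{11}$ and $p_{21}$. Furthermore $p_{11}\ne p_{21}$, since otherwise the nonzero multiple $p_{21}-b_2$ of $\varphi_{S_{21}}$ would lie in the span of $b_2$ and $\varphi_{S_{11}}$.

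\medskip
\noindent\emph{Step 2: the sets $S_{i,i-1}$ for $3\le i\le a$ and the remaining values.} For $S=S_{i,i-1}$, the equation $p_{i,i-1}(x_0)=\tau_0$ holds if we define
$$\tau_{i-1}=b_i(x_{i-1})+\big(\tau_0-b_i(x_0)\big)\frac{\varphi_S(x_{i-1})}{\varphi_S(x_0)}.$$
As $\tau_0\ne b_i(x_0)$, Lemma \ref{lastroot} shows that different last points of $S$ give different values of $\tau_{i-1}$. At most $a$ of them violate (i), and at least $(ah-a)m+1>a$ are available. So we can make these choices for $i=3,\ldots,a$ in turn. If $h=a$, we also choose $\tau_h$ subject only to (i), which is possible since $q\ge n>a$. Now (i) and (ii) hold in full.

\medskip
\noindent\emph{Step 3: the other sets.} Choose $S_{1j}$ and $S_{2j}$ for $2\le j\le h$ one at a time, maintaining (iii). By (i), the set $S_{ij}$ is the set of roots of $p_{ij}-b_i$. So each of the at most $h$ codewords which $p_{ij}$ must avoid excludes at most one choice of $S_{ij}$.

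Throughout this step, $(a-2)(h-1)\ge h-1$ sets with first index at least $3$ have not yet been chosen. Hence at least $hm$ points of $R$ are unused at each choice, and they have at least $(h-1)m+1>h$ subsets of size $m$. Thus (iii) can be maintained. Finally, split what is left of $R$ arbitrarily among the remaining sets $S_{ij}$.
\end{proof}

\section{Connections to traceability and separation}

The following lemma is a special case of the result of Jin and Blaum. We include its short proof.

\begin{lemma}{\rm(\cite{JB})}\label{notTA}
If $k\ge2$, $w(k-1)\le n\le w^2(k-1)$ and $q>wn$, then no Reed--Solomon code over $\F_q$ of length $n$ and dimension $k$ is $w$-TA.
\end{lemma}

\begin{proof}
Take disjoint $(k-1)$-sets $S_1,\ldots,S_w\subseteq A$, and split the other points into sets $Y_1,\ldots,Y_w$ of size at most $(w-1)(k-1)$. Choose nonzero scalars $t_1,\ldots,t_w$ in turn, so that the codewords $f_i=t_i\varphi_{S_i}$ take distinct values at every point of $Y_1\cup\cdots\cup Y_w$. At most $(w-1)n$ nonzero scalars are excluded at each step.

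Let $y$ agree with $f_i$ on $S_i\cup Y_i$ for each $i$. Then $y$ is a descendant of $\{f_1,\ldots,f_w\}$, and each $f_i$ agrees with $y$ in at most $w(k-1)$ points. The zero codeword agrees with $y$ in $w(k-1)$ points. So some codeword nearest to $y$ lies outside the coalition.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{answer}}]
For $w=2$ and $w=3$, the inequality $N(w,k)\le w^2(k-1)$ reads $3k\le4k-4$ and $5k\le9k-9$, and both hold for $k\ge4$. For $w\ge4$ it follows from $v-1\le w^2/2$ and $w+1\le w^2/2$.

If $n$ lies in the stated range, Theorem \ref{existence} and Lemma \ref{notTA} give a code which is $w$-IPP but not $w$-TA. Its minimum distance is $n-(k-1)\le n-n/w^2$. Shorter codes are not $w$-IPP by Theorem \ref{nonexistence}, and longer codes are $w$-TA by Theorem \ref{distance}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{separation}}]
Note that $2w\le v$. If two disjoint sets of at most $w$ codewords have a common descendant, then two members of their union agree at every point. In a sparse code this forces $n\le(2w-1)k-1$. The first assertion follows from Lemma \ref{almostall}.

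For the second assertion it suffices to treat $n=(2w-1)k-1$, since a random evaluation set of smaller size can be obtained by deleting random points from one of this size. Let the code be sparse. We construct disjoint sets $X$ and $Y$, each with at least two codewords, which cover $k(|X|+|Y|-1)-1$ designated points. Lemma \ref{quadrilateral} provides them with $|X|=|Y|=2$.

Suppose that, say, $|X|<w$. Take distinct $g,g'\in Y$ and $k$ points not yet designated. Let $f$ be the codeword which agrees with $g'$ at one of these points and with $g$ at the others. It is different from at least one of $g$ and $g'$. If $f\in X\cup Y$, then there are at least $k(|X|+|Y|-1)$ points at which two members of $X\cup Y$ agree, contrary to sparsity. So we may add $f$ to $X$ and designate the $k$ new points. When $|X|=|Y|=w$, all points are covered.
\end{proof}

\begin{remark}
For $w\ge4$ and $k\ge4$,
$$N(w,k)-(2w-1)k=\lf(w-2)^2/4\rf(k-1)-(w-2)>0.$$
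So the thresholds for separation, parent identification and traceability are all different. For $w=10$ and $k=11$, for instance, they are $209$, $361$ and $1001$.
\end{remark}

\section{Concluding remarks}

We have determined the least length of a $w$-IPP Reed--Solomon code over a large field for all $w\ge2$ and $k\ge4$. This gives all the lengths at which parent identification and traceability differ. The existence part uses only the inequality (\ref{sparse}), so it applies to every code satisfying that inequality. The nonexistence part uses the freedom to move one root of a polynomial at a time.

Counterexamples to Question \ref{question} do not require very large fields. Alrabiah, Guruswami and Li \cite{AGL} proved the following for $L\ge2$, $0<\epsilon<1$ and $q\ge n+k2^{10L/\epsilon}$. With probability at least $1-2^{-Ln}$, a random Reed--Solomon code has no $L+1$ distinct codewords whose distances to one word sum to at most $L(n-k-\epsilon n)$. For $L=v-1$ and $k/n\le1/L-\epsilon$, such a code is $v$-perfect hashing and hence $w$-IPP. Since $1/(v-1)>1/w^2$, there are counterexamples of arbitrarily large length with $q=O_w(n)$.

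We end with three problems which our arguments do not settle.

\medskip
\textbf{Open Problem 1.} Is there a $w$-IPP Reed--Solomon code with evaluation set $\F_q^*$ or $\F_q$ which is not $w$-TA?

\medskip
\textbf{Open Problem 2.} Determine the least length of a $w$-IPP Reed--Solomon code of dimension $k=2$ or $k=3$. For large $q$ it lies between $(v-1)(k-1)+1$ and $(v-1)k$, by \cite{AS} and Remark \ref{small}.

\medskip
\textbf{Open Problem 3.} For $k\ge4$ and large $q$, can a linear $w$-IPP code of dimension $k$ be shorter than $N(w,k)$?

\end{document}
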